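# A short proof that cohomological and numerical dynamical degrees agree on abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu proved that a surjective self-morphism of an abelian variety, in any characteristic, has the same spectral radius on $H^2_{\text{ét}}$ as on divisors modulo numerical equivalence. We give a short proof. For each eigenvalue $\omega$ on $H^1_{\text{ét}}$, we use the theorem of the cube to write down a real divisor class of positive degree with eigenvalue $|\omega|^2$. The same construction also gives the theorem in every codimension.

## 1. Introduction

Let $X$ be an abelian variety of dimension $g\ge1$ over an algebraically closed field $K$. Fix a prime $\ell\ne\operatorname{char}K$, an embedding $\mathbb Q_\ell\hookrightarrow\mathbb C$, and a trivialization of the Tate twist. Put
$$H^n=H^n_{\text{ét}}(X,\mathbb Q_\ell)\otimes_{\mathbb Q_\ell}\mathbb C .$$
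Let $N^k$ be the group of codimension-$k$ cycles modulo numerical equivalence, tensored with $\mathbb R$. For a morphism $f\colon X\to X$, let $\chi_n(f)$ and $\lambda_k(f)$ be the spectral radii of $f^*$ on $H^n$ and on $N^k$.

**Theorem 1** (Hu [H1, Theorem 1.2]). *For every surjective morphism $f\colon X\to X$, we have $\chi_2(f)=\lambda_1(f)$.*

### Earlier proofs

In characteristic zero the theorem follows from Hodge theory. Esnault and Srinivas [ES] proved the equality for automorphisms of surfaces in any characteristic. Truong [T] asked whether $\chi_{2k}=\lambda_k$ on all smooth projective varieties. I know of four proofs that cover Theorem 1.

- **Hu [H1]** reduces, up to isogeny, to powers of simple abelian varieties. He describes the Néron–Severi group through the Rosati involution and compares characteristic polynomials with reduced ones. He then computes with matrices in each of the four cases of Albert's classification.
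- **Hu [H2]** proves $\chi_{2k}=\lambda_k$ on abelian varieties for all $k$, again using Albert's classification and the Rosati involution.
- **Hu and Truong [HT]** extend this to certain correspondences of abelian varieties. They bound traces by degrees, using the Lefschetz trace formula and a norm estimate for cycles on $X\times X$. They then take growth rates under iteration.
- **Xie [X]** proves $\chi_{2k}=\lambda_k$ for surjective endomorphisms of all smooth projective varieties. He specializes to a finite field, twists by Frobenius, and applies Deligne's theorem. On an abelian variety, multiplication maps can replace Frobenius. The argument then still needs the trace formula, a norm estimate for cycles on $X\times X$, and the log-concavity of dynamical degrees.

### What is new

The contribution is the proof in §3. It uses none of the tools just listed, and it has no case distinctions, asymptotic estimates or limits. Its geometric content is that $u\mapsto u^*L$ is quadratic in the endomorphism $u$, and that a nonzero effective divisor has positive degree.

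The proof does not use surjectivity. It produces an explicit eigendivisor for *every* eigenvalue on $H^1$. Section 4, which is not needed for Theorem 1, uses the same construction to reprove both main theorems of [H2].

The underlying ideas have classical sources.

- Over $\mathbb C$, a holomorphic $1$-form $\xi$ with eigenvalue $\omega$ gives the positive class $i\,\xi\wedge\bar\xi$ with eigenvalue $|\omega|^2$; compare Serre [S]. We imitate this, but conjugate in $\operatorname{End}(X)\otimes\mathbb C$ instead of in cohomology.
- The use of a positive quadratic form on $\operatorname{End}(X)$ goes back to Hasse and Weil. Our form is proportional to the Rosati trace form [Mu, §21, Theorem 1], but we never need that identification.
- Divisor classes attached to real endomorphisms also occur in work of Kawaguchi and Silverman [KS].

## 2. Standard facts

We use only the following textbook facts.

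**(A)** Every morphism $X\to X$ is a group endomorphism followed by a translation. The ring $\operatorname{End}(X)$ of group endomorphisms is a free $\mathbb Z$-module of finite rank. See [Mu, §4, Corollary 1; §19, Theorem 3].

**(B)** (Theorem of the cube.) For $L\in\operatorname{Pic}(X)$, the class $(u+v)^*L-u^*L-v^*L$ is biadditive in $u,v\in\operatorname{End}(X)$. If $L$ is symmetric, meaning $[-1]^*L=L$, then $[2]^*L=4L$. See [Mu, §6, Corollaries 2 and 3].

**(C)** Cup product gives $H^n=\bigwedge^nH^1$. The space $H^1$ has dimension $2g$ and is dual to the Tate module tensored with $\mathbb C$. In particular, $(u+v)^*=u^*+v^*$ on $H^1$ for $u,v\in\operatorname{End}(X)$. See [Mi, Theorem 15.1].

**(D)** The cycle class map $\operatorname{cl}$ respects pullbacks, products and intersection numbers. Algebraically equivalent cycles have the same class. The spaces $N^k$ are finite-dimensional. See [K, §1.2 and Theorem 3.5].

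We recall two formal consequences. Let $A^k\subseteq H^{2k}$ be the complex span of the cycle classes. A complex combination of cycles that vanishes in $A^k$ has intersection number zero with every cycle of complementary dimension. It therefore vanishes in $N^k\otimes_{\mathbb R}\mathbb C$. So $N^k\otimes_{\mathbb R}\mathbb C$ is a quotient of $A^k$, compatibly with pullback, and
$$\lambda_k(f)\le\chi_{2k}(f).\tag{1}$$

The graph of a translation is algebraically equivalent to the diagonal. Hence translations act trivially on cohomology, and so also on $N^k$. By (A), **we may assume that $f=\alpha\in\operatorname{End}(X)$.**

## 3. Proof of Theorem 1

Put $E=\operatorname{End}(X)\otimes\mathbb R$ and $E_{\mathbb C}=E\oplus iE$. Fix a symmetric very ample class $L$, for example $L_0+[-1]^*L_0$ with $L_0$ very ample. By (B),
$$B(u,v)=\tfrac12\big((u+v)^*L-u^*L-v^*L\big)$$
extends to a symmetric bilinear map $E\times E\to\operatorname{Pic}(X)\otimes\mathbb R$. Put $Q(u)=B(u,u)$, so that $Q(u)=u^*L$ for $u\in\operatorname{End}(X)$.

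The identity $\alpha^*B(u,v)=B(u\alpha,v\alpha)$ holds on $\operatorname{End}(X)$, and hence on $E$ by bilinearity. Thus
$$\alpha^*Q(u)=Q(u\alpha)\qquad(u\in E).\tag{2}$$

**Step 1. The degree $q(u)=Q(u)\cdot L^{g-1}$ is positive for every nonzero $u\in E$.**

First let $0\ne u\in\operatorname{End}(X)$. Choose a hyperplane section $Y\in|L|$ that contains $0$ and misses some other point of $u(X)$. Then $u^*Y$ is an effective divisor containing $0$, so its degree $q(u)$ is positive.

Thus $q$ is a rational quadratic form that is positive on nonzero rational vectors. Diagonalize it over $\mathbb Q$. The diagonal entries are positive, so $q$ is positive definite on $E$.

**Step 2. If $\omega=a+ib$ is an eigenvalue of $\alpha^*$ on $H^1$, then $|\omega|^2$ is an eigenvalue of $\alpha^*$ on $N^1$.**

Let $m$ be the minimal polynomial of $\alpha$ in the finite-dimensional algebra $E_{\mathbb C}$. By the additivity in (C), we have $m(\alpha^*)=0$ on $H^1$. So $m(t)=p(t)(t-\omega)$ for some $p\in\mathbb C[t]$, and $p(\alpha)\ne0$ by minimality.

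Write $p(\alpha)=x+iy$ with $x,y\in E$. The equation $p(\alpha)\,\alpha=\omega\,p(\alpha)$ says that
$$x\alpha=ax-by,\qquad y\alpha=bx+ay.$$
Define
$$D=Q(x)+Q(y).$$
By Step 1, $D$ has degree $q(x)+q(y)>0$, so it is nonzero in $N^1$. By (2),
$$\alpha^*D=Q(ax-by)+Q(bx+ay)=(a^2+b^2)\,D,$$
because the cross terms $\mp2ab\,B(x,y)$ cancel.

**Conclusion.** Take $\omega$ of largest modulus. Every eigenvalue on $H^2=\bigwedge^2H^1$ is a product of two eigenvalues on $H^1$. Together with Step 2 and (1), this gives
$$\chi_2(\alpha)\le|\omega|^2\le\lambda_1(\alpha)\le\chi_2(\alpha).\qquad\blacksquare$$

## 4. Complement: all codimensions

Multiplying divisors of the same form gives more. In the next theorem, part (a) and the final equality are the two main theorems of [H2].

**Theorem 2.** *Let $f\colon X\to X$ be a morphism. There are $\omega_1,\dots,\omega_g\in\mathbb C$ with $|\omega_1|\ge\dots\ge|\omega_g|$ such that:*

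*(a) the characteristic polynomial of $f^*$ on $H^1$ is $\prod_{h=1}^g(t-\omega_h)(t-\bar\omega_h)$;*

*(b) for every $k$-element subset $I\subseteq\{1,\dots,g\}$, the number $\prod_{h\in I}|\omega_h|^2$ is an eigenvalue of $f^*$ on $N^k$.*

*Consequently, $\chi_{2k}(f)=\lambda_k(f)=|\omega_1\cdots\omega_k|^2$ for $0\le k\le g$.*

**Proof.** Again assume $f=\alpha\in\operatorname{End}(X)$, and keep the notation of §3. Decompose $1\in E_{\mathbb C}$ into generalized eigenvectors for right multiplication by $\alpha$:
$$1=e_1+\dots+e_s,\qquad e_j(\alpha-\mu_j)^n=0,$$
where $\mu_j\in\mathbb C$ and $n$ is large. Write $e_j=x_j+iy_j$ with $x_j,y_j\in E$, and put $\bar e_j=x_j-iy_j$. Conjugating gives $\bar e_j(\alpha-\bar\mu_j)^n=0$. Extend $B$ complex-bilinearly and define
$$D_j=Q(x_j)+Q(y_j)=B(e_j,\bar e_j).$$

*The cohomology class of $D_j$.* Let $V_\mu\subseteq H^1$ be the generalized $\mu$-eigenspace of $\alpha^*$. By (C), the action $u\mapsto u^*$ on $H^1$ extends complex-linearly to $E_{\mathbb C}$, with $(uv)^*=v^*u^*$. Therefore
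$$e_j^*H^1\subseteq V_{\mu_j},\qquad (\bar e_j)^*H^1\subseteq V_{\bar\mu_j}.$$
Write $\operatorname{cl}(L)=\sum_\nu\xi_\nu\wedge\eta_\nu$ with $\xi_\nu,\eta_\nu\in H^1$. The formula
$$\operatorname{cl}B(u,v)=\tfrac12\sum_\nu\big(u^*\xi_\nu\wedge v^*\eta_\nu+v^*\xi_\nu\wedge u^*\eta_\nu\big)$$
holds on $\operatorname{End}(X)$ by the definition of $B$, and hence on $E_{\mathbb C}$ by bilinearity. It follows that
$$\operatorname{cl}(D_j)\in V_{\mu_j}\wedge V_{\bar\mu_j}.\tag{3}$$

*A nonzero product.* For all $u_1,\dots,u_g\in E$,
$$Q(u_1)\cdots Q(u_g)\ge0.\tag{4}$$
For $u_h\in\operatorname{End}(X)$ this holds because the classes $u_h^*L$ are base-point free. It extends to rational $u_h$ by homogeneity, and to real $u_h$ by continuity.

Since $\sum_jx_j=1$ and $Q(1)=L$, bilinearity gives
$$s\sum_jD_j=L+\sum_{j<j'}Q(x_j-x_{j'})+s\sum_jQ(y_j).$$
By (4), the $g$-th power of the right side is at least $L^g>0$. So there are indices $j_1,\dots,j_g$, with repetitions allowed, such that
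$$D_{j_1}\cdots D_{j_g}>0.\tag{5}$$
Put $\omega_h=\mu_{j_h}$, ordering the indices so that $|\omega_1|\ge\dots\ge|\omega_g|$.

*Proof of (a).* Expand the cohomology class of the product (5) using (3). Some term
$$v_1\wedge w_1\wedge\dots\wedge v_g\wedge w_g,\qquad v_h\in V_{\omega_h},\quad w_h\in V_{\bar\omega_h},$$
must be nonzero. These $2g$ generalized eigenvectors form a basis of $H^1$, which proves (a).

*Proof of (b).* Let $Z_I=\prod_{h\in I}D_{j_h}$ and $c_I=\prod_{h\in I}|\omega_h|^2$. A wedge product of generalized eigenvectors lies in the generalized eigenspace for the product of their eigenvalues. So, by (3), some power of $\alpha^*-c_I$ kills $\operatorname{cl}(Z_I)\in A^k$. That power also kills the class of $Z_I$ in $N^k$. This class is nonzero, because its product with the remaining factors of (5) is positive. Hence $c_I$ is an eigenvalue on $N^k$.

Finally, (a) and (C) give $\chi_{2k}(\alpha)=|\omega_1\cdots\omega_k|^2$. This is at most $\lambda_k(\alpha)$ by (b), and (1) gives equality. $\blacksquare$
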